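\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\hk}{hyperk\"{a}hler }
\newcommand{\kahl}{K\"{a}hler }
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\title[Symplectic submanifolds of hyperk\"ahler manifolds]{Symplectic submanifolds of Hilbert schemes and of hyperk\"ahler manifolds}
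\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which projective holomorphic symplectic manifolds embed symplectically in a Hilbert scheme of points on a given projective $K3$ surface. The only condition is that the symplectic form come from the surface through an algebraic cycle, and the embedding can be made equivariant. Hence all known hyperk\"ahler types occur as symplectic submanifolds of such Hilbert schemes, and every symplectic involution on them deforms to the restriction of a natural one. For hyperk\"ahler manifolds of arbitrary type we prove an intersection theorem for symplectic subvarieties and a rigidity theorem above half the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A complex submanifold of a \hk manifold is called symplectic if the holomorphic symplectic form stays nondegenerate on it. The basic examples are the components of the fixed locus of a finite symplectic group. They have long been examined in the hope of finding new \hk manifolds inside known ones. Our aim is to describe all symplectic submanifolds, whether or not they come from a group action.

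Fixed loci of symplectic involutions on fourfolds were studied by Camere \cite{cc}. Kamenova, Mongardi and Oblomkov \cite{kmo} showed that a symplectic involution on a manifold of $K3^{[n]}$ type deforms to a natural one, that is, one induced by an involution of a $K3$ surface. They deduced that its fixed components are points or of $K3^{[m]}$ type, and they proved the same for the sign change in Kummer $n$ type. Larger groups are treated in \cite{bo} and \cite{kmo2}. Van Geemen and Rapagnetta \cite{vgr} found Kummer fourfolds in fixed loci of birational involutions in $K3^{[3]}$ type. Verbitsky \cite{v1,v3} studied trianalytic subvarieties, which are those that are complex for all the complex structures of a \hk metric.

These results might suggest that few manifolds are symplectic submanifolds of a Hilbert scheme. We show that the obvious obstruction is the only one. Let $S$ be a projective $K3$ surface with symplectic form $\sigma_S$, and let $\sigma_N$ be the induced form on $S^{[N]}$.

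\begin{thm}\label{main}
Let $Z$ be a smooth connected projective variety and let $\tau$ be a holomorphic $2$-form on $Z$. The following are equivalent.

({\it i}) For some $N$ there is a closed embedding $f\colon Z\to S^{[N]}$ with $f^*\sigma_N=\tau$.

({\it ii}) There is a cycle $\Gamma\in\CH^2(Z\times S)$ with $\Gamma^*\sigma_S=\tau$.

Suppose that they hold, and that a finite group $G$ of symplectic automorphisms of $S$ also acts on $Z$ preserving $\tau$. Then for infinitely many $N$ there is a $G$-equivariant closed embedding $f\colon Z\to S^{[N]}$ with $f^*\sigma_N=|G|\,\tau$.
\end{thm}

This is a holomorphic counterpart of the theorem of Gromov and Tischler \cite{gr,ti}, by which a closed real symplectic manifold with integral symplectic class embeds in a complex projective space. The key ingredient is to represent $\Gamma$ by a degeneracy locus which is finite over \emph{every} point of $Z$ and which separates points and tangent vectors. Representing cycles by degeneracy loci goes back to Kleiman \cite{kl}. The same loci have often been used to relate bundles on surfaces to $0$-cycles, see \cite[Chapter 11]{hl} and \cite{og}.

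We call $K3^{[n]}$, Kummer $n$, $OG6$ and $OG10$ the known types.

\begin{thm}\label{known}
Let $S$ be the Kummer surface of an abelian surface, and let $i$ be a symplectic involution of $S$.

({\it i}) Every product of abelian surfaces and \hk manifolds of known type is deformation equivalent to a symplectic submanifold of some $S^{[N]}$.

({\it ii}) Let $\iota$ be a symplectic involution of a \hk manifold $X$ of known type. Then $(X,\iota)$ is deformation equivalent to the restriction of the natural involution $i^{[N]}$ to an invariant symplectic submanifold of some $S^{[N]}$.

Moreover, every projective manifold of Kummer $n$ type is itself a symplectic submanifold of a Hilbert scheme of points on some $K3$ surface.
\end{thm}

In particular both of O'Grady's types occur. Engel and Marquand \cite{em} report a proposed proof that every \hk manifold with $b_2\geq5$ is of known type. If it is correct, parts ({\it i}) and ({\it ii}) cover all such manifolds. We make no use of it.

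The embeddings above have large codimension. In small codimension the situation is the opposite, and here we need no assumption on the deformation type. We call an irreducible subvariety generically symplectic if the form is nondegenerate at its general point.

\begin{thm}\label{large}
Let $X$ be a \hk manifold of dimension $2n$.

({\it i}) Generically symplectic subvarieties $Z_1,\dots,Z_s$ of $X$ whose codimensions add up to at most $2n$ have a common point.

({\it ii}) Let $Z\subset X$ be a connected symplectic submanifold of dimension $2m>n$. Then $H^0(X,\Omega^p_X)\to H^0(Z,\Omega^p_Z)$ is bijective for $p\leq 2m-n$.

({\it iii}) If moreover $h^{2,0}(Z)=1$, which is automatic for $2m\geq n+2$, then $Z$ is trianalytic for the \hk metric in every \kahl class of $X$.
\end{thm}

Part ({\it i}) resembles Frankel's theorem for positively curved manifolds \cite{fr}. The proof of ({\it ii}) follows the idea of Hartshorne's proof of Barth's theorem \cite{ha}. The fixed loci computed in \cite{kmo} show that the bounds in ({\it i}) and ({\it iii}) are sharp.

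These results fall short of a classification of trianalytic submanifolds, and they give no new deformation type. We do not claim that the embeddings of Theorem \ref{main} are trianalytic. We also could not decide whether the bound $2m\leq n+1$, satisfied by the fixed components in \cite{kmo}, holds for proper symplectic submanifolds of every \hk manifold.

\section{Preliminaries}

A \hk manifold $X$ is a simply connected compact \kahl manifold whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. If $\dim X=2n$, then by \cite{be}
\begin{equation}\label{ring}
H^*(X,\OO_X)=\CC[\bar\sigma]/(\bar\sigma^{n+1}).
\end{equation}
We write $q$ for the Beauville--Bogomolov form. We will use the following relation.

\begin{thm}[Verbitsky, \cite{v2}]\label{nil}
If $\alpha\in H^2(X,\CC)$ and $q(\alpha)=0$, then $\alpha^{n+1}=0$.
\end{thm}

Let $S$ be a projective $K3$ or abelian surface and let $Z$ be a smooth projective variety. For a cycle $\Gamma$ of codimension two on $Z\times S$ we put
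$$\Gamma^*\sigma_S=p_{Z*}\big([\Gamma]\cup p_S^*\sigma_S\big)\in H^0(Z,\Omega_Z^2).$$
The form $\sigma_N$ is obtained in this way from the universal subscheme. Hence, if $f\colon Z\to S^{[N]}$ corresponds to a flat family $W\subset Z\times S$, then
\begin{equation}\label{pull}
f^*\sigma_N=[W]^*\sigma_S.
\end{equation}

\begin{defn}
A $2$-form $\tau$ on $Z$ comes from $S$ if $\Gamma^*\sigma_S=\lambda\tau$ for some $\Gamma\in\CH^2(Z\times S)_\QQ$ and some $\lambda\in\CC^*$.
\end{defn}

Correspondences compose. So if $\tau$ comes from $S$ and $\sigma_S$ comes from $S'$, then $\tau$ comes from $S'$. For instance, the form on an abelian surface comes from its Kummer surface, through the graph of the rational quotient map.

\begin{lem}\label{mukai}
Suppose that a dense open subset of $Z$ maps to a moduli space of stable sheaves on $S$, and that on this subset $\tau$ is the pullback of Mukai's symplectic form. Then $\tau$ comes from $S$.
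\end{lem}

\begin{proof}
Universal families exist \'etale locally. So there are a smooth projective variety $T$, a generically finite surjection $\pi\colon T\to Z$, and a coherent sheaf $\mathcal G$ on $T\times S$ which is the corresponding family over a dense open subset of $T$. Mukai's form is a component of the trace of the square of the Atiyah class \cite[Section 10.3]{hl}. Thus $\ch_2(\mathcal G)^*\sigma_S=\lambda\,\pi^*\tau$ with $\lambda\neq0$, first on the open subset and then on $T$. Now push forward by $\pi$.
\end{proof}

From now on $S$ is a $K3$ surface, so that $\Pic(Z\times S)=\Pic(Z)\times\Pic(S)$. Divisors on $S$ are orthogonal to $\sigma_S$. Therefore
\begin{equation}\label{div}
(D\cdot D')^*\sigma_S=0\quad\text{for all divisors }D,D'\text{ on }Z\times S.
\end{equation}
In particular $c_2(\EE)^*\sigma_S=-\ch_2(\EE)^*\sigma_S$ for a vector bundle $\EE$. This form is additive in $\EE$ and does not change when $\EE$ is twisted by a line bundle.

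\begin{lem}\label{bundle}
For every $\Gamma\in\CH^2(Z\times S)$ there is a vector bundle $\EE_0$ of rank at least two on $Z\times S$ with $c_2(\EE_0)^*\sigma_S=\Gamma^*\sigma_S$.
\end{lem}

\begin{proof}
Write $\Gamma=\sum n_j\Gamma_j$ with $\Gamma_j$ integral. The class $-\sum n_j[\OO_{\Gamma_j}]$ in the Grothendieck group has $\ch_2=-\Gamma$. It is a difference $[\EE_1]-[\EE_2]$ of vector bundles. Choose a surjection onto $\EE_2$ from a sum of line bundles, and let $\mathcal K$ be its kernel. By \eqref{div}, we can take $\EE_0=\EE_1\oplus\mathcal K\oplus\OO^{2}$.
\end{proof}

Finally we recall degeneracy loci. For a subscheme $\xi\subset Z$, the subscript $\xi$ denotes restriction to $\xi\times S$. Let $\FF$ be a bundle of rank $r\geq2$ on $Z\times S$ and let $\varphi\colon\OO^{r-1}\to\FF$ be a morphism. Denote by $W=W(\varphi)$ the zero scheme of $\wedge^{r-1}\varphi$. The wedge product with $\wedge^{r-1}\varphi$ gives a complex
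\begin{equation}\label{hb}
0\to\OO^{r-1}\xrightarrow{\ \varphi\ }\FF\to\det\FF\to\det\FF|_W\to0.
\end{equation}

\begin{lem}\label{flat}
Suppose that $W_z$ is finite for all $z\in Z$. Then $W$ is flat over $Z$, the complex \eqref{hb} is exact after any base change on $Z$, and $[W]=c_2(\FF)$.
\end{lem}

\begin{proof}
By the Hilbert--Burch theorem, \eqref{hb} is exact on each $\{z\}\times S$. Its first three terms are flat over $Z$, so the local flatness criterion gives the first two assertions. The third is the Porteous formula.
\end{proof}

\section{Symplectic submanifolds of Hilbert schemes}

We start with two examples.

\begin{ex}
The map $x\mapsto\mathfrak m_x^j$ embeds $S$ in $S^{[N]}$ for $N=\binom{j+1}{2}$, and it pulls $\sigma_N$ back to $N\sigma_S$. Here $\Gamma$ is $N$ times the diagonal. These submanifolds appear in \cite{v3}.
\end{ex}

\begin{ex}
Let $S$ be the Kummer surface of $A$. Taking images of points gives a rational map from the generalized Kummer manifold $K_n(A)$ to $S^{[n+1]}$, and this map is compatible with the symplectic forms. The recipe breaks down when a point is $2$-torsion or when two points are opposite.
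\end{ex}

The second example shows the difficulty: a geometrically given cycle is usually not a flat family. We replace it by a general degeneracy locus.

\begin{prop}\label{general}
Let $G$ act on $Z$ and $S$ as in Theorem \ref{main}. Let $\EE$ be a $G$-equivariant bundle of rank $r\geq2$ on $Z\times S$, and let $M$ be a $G$-equivariant very ample line bundle. Put $\FF=\EE\otimes M^{e}$ with $e\gg0$. Then a general $\varphi$ in
$$V=\big(H^0(Z\times S,\FF)^G\big)^{\oplus(r-1)}$$
has the following properties, where $W=W(\varphi)$.

({\it a}) The fibre $W_z$ is finite for every $z\in Z$.

({\it b}) If $\xi\subset Z$ has length two and $z\in\xi$, then $W_\xi\neq\xi\times W_z$.
\end{prop}

\begin{proof}
Let $d=\dim Z$. Let $h$ be the maximum of $\dim\Hom(\EE_z,\EE_{z'})$ over $z,z'\in Z$. It does not change when $\EE$ is replaced by $\FF$, because $M_z$ does not depend on $z$. Fix an integer
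$$t>2d+2h+2(r-1)^2.$$
For $e\gg0$, Serre vanishing and duality give
\begin{equation}\label{van}
H^0(S,\FF_z^\vee)=H^1(S,\FF_z^\vee)=0\quad\text{for all }z\in Z.
\end{equation}
We may also assume that $H^0(\FF)$ surjects onto the sections of $\FF$ over any subscheme of length at most $2t|G|$. Call a subscheme $Y\subset Z\times S$ admissible if it has length at most $2t$ and its $G$-translates are pairwise disjoint. We apply the surjectivity to the union of the translates and take invariants. This shows that
\begin{equation}\label{onto}
V\to\Hom(\OO_Y^{r-1},\FF|_Y)\ \text{ is surjective for every admissible }Y.
\end{equation}

We prove ({\it a}). Since $G$ acts faithfully and symplectically on $S$, only finitely many points of $S$ have a nontrivial stabilizer. Choose distinct irreducible ample curves $C_1,\dots,C_t$ on $S/G$ which avoid the images of these points, with no three of them through a common point.

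Suppose that $W_z$ contains a curve. Its image in $S/G$ meets every $C_j$. Choose a minimal subset $P\subset W_z$ whose image meets every $C_j$. Then $|P|\leq t$, and the points of $P$ lie in distinct free orbits. So $\{z\}\times P$ is admissible. Say that $a$ points of $P$ lie over exactly one of the curves and $b$ points lie over two of them. Then $|P|=a+b$ and $a+2b\geq t$.

The pairs $(z,P)$ of this kind with given $a$ and $b$ form a family of dimension at most $d+a$. Among $r\times(r-1)$ matrices, those of nonmaximal rank have codimension two. By \eqref{onto}, the condition $P\subset W(\varphi)_z$ therefore has codimension $2(a+b)$ in $V$. The maps $\varphi$ violating ({\it a}) are thus contained in finitely many sets, each of codimension at least
$$2(a+b)-(d+a)\geq t-d>0.$$

We prove ({\it b}). Suppose that $\varphi$ satisfies ({\it a}) and that $W_\xi=\xi\times W_z$. Let $\FF'$ and $\varphi'$ be the pullbacks of $\FF_z$ and $\varphi_z$ to $\xi\times S$. We have $\det\FF'\cong\det\FF_\xi$, since $\det\FF$ is an exterior product of line bundles. By Lemma \ref{flat} we obtain two resolutions of one sheaf $\mathcal I$ on $\xi\times S$:
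$$0\to\OO^{r-1}\xrightarrow{\varphi'}\FF'\to\mathcal I\to0,\qquad
0\to\OO^{r-1}\xrightarrow{\varphi_\xi}\FF_\xi\to\mathcal I\to0.$$
Both $\FF'^\vee$ and $\FF_\xi^\vee$ are extensions of two sheaves as in \eqref{van}. So $\Hom(-,\OO)$ and $\Ext^1(-,\OO)$ vanish on $\FF'$ and on $\FF_\xi$. The identity of $\mathcal I$ therefore lifts uniquely in both directions, and by uniqueness the two lifts are inverse to each other. We conclude that
\begin{equation}\label{lin}
\varphi_\xi=A\circ\varphi'\circ B\quad\text{for some }A\in\Hom(\FF',\FF_\xi),\ B\in\GL_{r-1}(H^0(\OO_\xi)).
\end{equation}

The pairs $(z,\xi)$ are parametrized by the blow-up of the diagonal in $Z\times Z$. The quadruples $(z,\xi,A,B)$ form a scheme of finite type over it, of dimension at most $2d+2h+2(r-1)^2<t$. For a fixed quadruple, \eqref{lin} is a linear condition on $\varphi\in V$. It suffices to show that this condition has codimension at least $t$.

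Take points $x_1,\dots,x_t\in S$ in distinct free orbits. Then $Y=\xi\times\{x_1,\dots,x_t\}$ is admissible, however $G$ acts on $Z$. By \eqref{onto}, the restriction $\varphi|_Y$ ranges over a space of dimension $2tr(r-1)$. Under \eqref{lin} it is determined by its restriction to $\{z\}\times\{x_1,\dots,x_t\}$, which lies in a space of dimension $tr(r-1)$. So the codimension is at least $tr(r-1)\geq t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{pull}, ({\it i}) implies ({\it ii}). Assume ({\it ii}). It is enough to prove the equivariant statement, since the trivial group gives ({\it i}).

Let $\EE_0$ be given by Lemma \ref{bundle}, and consider the equivariant bundle $\EE=\bigoplus_{g\in G}g^*\EE_0$. Both $\sigma_S$ and $\tau$ are invariant, so $c_2(\EE)^*\sigma_S=|G|\,\tau$. Choose $\FF$ and $\varphi$ as in Proposition \ref{general}.

By ({\it a}) and Lemma \ref{flat}, the scheme $W$ defines a morphism $f\colon Z\to S^{[N]}$ with $N=c_2(\FF_z)$. It is equivariant because $W$ is invariant. By ({\it b}) it contracts no subscheme of length two, so it is a closed embedding. Finally,
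$$f^*\sigma_N=c_2(\FF)^*\sigma_S=c_2(\EE)^*\sigma_S=|G|\,\tau,$$
and $N$ tends to infinity with $e$.
\end{proof}

After clearing denominators, we see that $Z$ is a symplectic submanifold of some $S^{[N]}$ if and only if some symplectic form on $Z$ comes from $S$.

\begin{proof}[Proof of Theorem \ref{known}]
Let $S$ be the Kummer surface of $A$. We choose a model for each known type. The first two are $S^{[n]}$ and $K_n(A)$. For the others, take the moduli spaces of semistable sheaves on $S$ and on $A$ with Mukai vector $(2,0,-2)$, for a generic polarization. The symplectic resolution of the first is of type $OG10$. The symplectic resolution of the Albanese fibre of the second is of type $OG6$ \cite{pr}.

By \eqref{pull} and Lemma \ref{mukai}, the form on each model comes from $S$ or from $A$, and hence from $S$. The same holds for $A$ itself. On a product of models, the sum of the pulled back cycles gives a symplectic form. This proves ({\it i}).

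For ({\it ii}), it suffices to deform $(X,\iota)$ to one of the models with some symplectic involution. We can then apply Theorem \ref{main} to the group of order two, acting on $S$ by $i$. There are three cases.

In $K3^{[n]}$ type, the pair deforms to a natural one by \cite{kmo}. All symplectic involutions of $K3$ surfaces are deformation equivalent \cite{nik}, so the pair deforms to $(S^{[n]},i^{[n]})$.

In Kummer $n$ type with $n\geq2$ and in type $OG6$, a symplectic involution acts trivially on $H^2$, by \cite[Erratum]{kmo} and \cite{gov} respectively. Automorphisms acting trivially on $H^2$ extend along every deformation \cite[Theorem 2.1]{ht}, so we can move the pair to the model.

In type $OG10$ there are no symplectic involutions \cite{ggov}.

For the last assertion, let $X$ be projective of Kummer $n$ type, with $n\geq2$. By \cite{ht} again, the sign change on $K_n(A)$ deforms to an involution of $X$. By \cite{kmo}, its fixed locus has a component $j\colon F\hookrightarrow X$ of $K3^{[m]}$ type with $m\geq1$. We use $F$ to attach a $K3$ surface to $X$, as Floccari does in \cite{fl}. The transcendental lattice of $X$ has rank at most $6$. Since $j^*\sigma\neq0$, the same holds for $F$. By Lemma \ref{rank6}, the form $j^*\sigma$ comes from a $K3$ surface $S'$.

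Let $\ell$ be an ample class on $X$. The class $j_*j^*(\sigma\ell^{2m-2})$ lies in $H^{2n,2n-2}(X)=\CC\,\sigma\ell^{2n-2}$. It is nonzero, because its product with $\bar\sigma$ is $\int_F\sigma\bar\sigma\ell^{2m-2}>0$. Foster \cite{fo} proved that, for projective manifolds of Kummer $n$ type, the inverse of
$$\ell^{2n-2}\colon H^2(X,\QQ)\to H^{4n-2}(X,\QQ)$$
is induced by an algebraic cycle. Composing these correspondences, we find that $\sigma$ comes from $S'$.
\end{proof}

\begin{oss}
If a projective \hk manifold $Z$ is a symplectic submanifold of $S^{[N]}$, restriction gives an isomorphism $T(S)_\QQ\cong T(Z)_\QQ$ of transcendental Hodge structures. Indeed, both are simple and the map is nonzero. So $T(Z)$ has rank at most $21$. This excludes the very general projective manifolds of type $OG10$, and those of $K3^{[n]}$ type with $n\geq2$. The deformation in Theorem \ref{known}({\it i}) is therefore necessary.
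\end{oss}

Conversely, an isomorphism $T(S)_\QQ\cong T(Z)_\QQ$ is a Hodge class on $Z\times S$. If it is algebraic, Theorem \ref{main} gives an embedding. The preprint \cite{oa} proves that every rational Hodge class on a product of projective $K3$ surfaces is algebraic. The next statement is the only one that depends on it.

\begin{cor}
Granting \cite{oa}, a projective $K3$ surface $S'$ is a symplectic submanifold of some $S^{[N]}$ if and only if $T(S')_\QQ\cong T(S)_\QQ$ as Hodge structures. Moreover, every symplectic submanifold of a Hilbert scheme of a projective $K3$ surface is also a symplectic submanifold of a Hilbert scheme of a $K3$ surface carrying a line bundle of square two.
\end{cor}

\begin{proof}
The first claim follows from the discussion above. For the second, start with a symplectic submanifold of $S'^{[N']}$ and take $S$ as in Lemma \ref{two}. Then $\sigma_{S'}$ comes from $S$. So every form that comes from $S'$ also comes from $S$.
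\end{proof}

\section{Symplectic subvarieties of large dimension}

In this section $X$ is any \hk manifold of dimension $2n$, not necessarily projective. Everything rests on the fact that a power of $\bar\sigma$ is supported on each generically symplectic subvariety.

\begin{lem}\label{gysin}
Let $Z\subset X$ be generically symplectic of codimension $2k$, and let $\rho\colon\OO_X\to\OO_Z$ be the restriction. There is $u\in\Ext^{2k}_X(\OO_Z,\OO_X)$ with $u\circ\rho=\bar\sigma^k$ in $H^{2k}(X,\OO_X)$. In particular $\bar\sigma^k$ vanishes in $H^{2k}(X\setminus Z,\OO)$.
\end{lem}

\begin{proof}
Put $m=n-k$. We have $\int_Z\sigma^m\bar\sigma^m>0$, so $\bar\sigma^m$ is not $\bar\partial$-exact on a resolution of $Z$. By \eqref{ring}, the map $H^{2m}(X,\OO_X)\to H^{2m}(Z,\OO_Z)$ is then injective. As $K_X$ is trivial, its Serre dual is the map $\Ext^{2k}_X(\OO_Z,\OO_X)\to H^{2k}(X,\OO_X)$ induced by $\rho$. This dual map is therefore surjective.
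\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
({\it i}) Let $2k_j$ be the codimension of $Z_j$. By Lemma \ref{gysin}, the class $\bar\sigma^{k_j}$ lifts to the cohomology of $\OO_X$ with support in $Z_j$. The product $\bar\sigma^{k_1+\dots+k_s}$ then lifts to the cohomology with support in $Z_1\cap\dots\cap Z_s$. It is nonzero by \eqref{ring}, so the intersection is not empty.

({\it ii}) Put $k=n-m$, so that $p\leq m-k$. Injectivity is clear, because $H^0(X,\Omega^p_X)$ is zero for odd $p$ and is spanned by $\sigma^{p/2}$ for even $p$.

Let $\beta$ be a holomorphic $p$-form on $Z$. View its conjugate as an element of $H^p(Z,\OO_Z)=\Ext^p_X(\OO_X,\OO_Z)$. Let $U$ be a tubular neighbourhood of $Z$. The de Rham class of $\bar\beta$ extends to $H^p(U,\CC)$. Its image $b\in H^p(U,\OO_U)$ satisfies $\rho\circ b=\bar\beta$ on $U$. Hence
$$(u\circ\bar\beta)|_U=\bar\sigma^k\,b.$$
On the other hand $u\circ\bar\beta$ lies in $H^{p+2k}(X,\OO_X)$. By \eqref{ring} it equals $\bar\sigma^k\bar\gamma$ for some $\gamma\in H^0(X,\Omega_X^p)$. We restrict to $Z$ and conjugate. By Hodge theory we obtain the equality of holomorphic forms
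$$(\sigma|_Z)^k\wedge(\beta-\gamma|_Z)=0.$$
On a symplectic vector space of dimension $2m$, multiplication by the $k$-th power of the form is injective on $p$-forms for $p\leq m-k$. So $\beta=\gamma|_Z$.

({\it iii}) Let $\omega$ be the Ricci-flat \kahl form in a given class. Scale $\sigma$ so that $\sigma=\omega_J+\sqrt{-1}\,\omega_K$ for a \hk triple $(\omega,\omega_J,\omega_K)$.

We recall some linear algebra. On a Hermitian space of dimension $2m$ with \kahl form $\eta$, a $(2,0)$-form can be written in unitary coordinates as $\tau=\sum_j\lambda_j\,dz_{2j-1}\wedge dz_{2j}$ with $\lambda_j\geq0$. Then
\begin{equation}\label{wirt}
(\tau\bar\tau)^m=c_m\,(\lambda_1\cdots\lambda_m)^2\,\eta^{2m}
\end{equation}
for a universal constant $c_m>0$.

We first take $\tau=\sigma|_Z$ and let $\eta$ be the Ricci-flat \kahl form of $Z$ in the class of $\omega|_Z$. By Bochner's principle $\tau$ is parallel, so the $\lambda_j$ are positive constants. The terms of $\tau$ with a given value of $\lambda_j$ add up to a parallel, hence holomorphic, $2$-form. Since $h^{2,0}(Z)=1$, all the $\lambda_j$ have a common value $\lambda$. Thus $\tau=\lambda(\eta_J+\sqrt{-1}\,\eta_K)$ for a \hk triple $(\eta,\eta_J,\eta_K)$ on $Z$.

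The class $\alpha=[\omega+\sqrt{-1}\,\omega_K]$ satisfies $q(\alpha)=0$. As $2m\geq n+1$, Theorem \ref{nil} gives
$$0=\int_Z\alpha^{2m}=\int_Z(\eta+\sqrt{-1}\,\lambda\eta_K)^{2m}=(1-\lambda^2)^m\int_Z\eta^{2m}.$$
So $\lambda=1$, and \eqref{wirt} yields
$$\int_Z(\sigma\bar\sigma)^m=c_m\int_Z\omega^{2m}.$$

Now apply \eqref{wirt} to the form $\omega|_Z$ itself, as in Verbitsky's use of the Wirtinger inequality \cite{v1}. At a point $x\in Z$, the $\lambda_j$ are the singular values of $J$ followed by the orthogonal projection to $T_xZ$. They are at most $1$, and they all equal $1$ exactly when $T_xZ$ is $J$-invariant. The equality of the two integrals forces this at every point. Hence $Z$ is trianalytic.
\end{proof}

Components of fixed loci of finite symplectic groups are pairwise disjoint symplectic submanifolds. So part ({\it i}) has the following consequence.

\begin{cor}\label{fixed}
Let a finite group act symplectically on a \hk manifold of dimension $2n$. Any two distinct components $F$ and $F'$ of the fixed locus satisfy $\dim F+\dim F'\leq2n-2$. In particular at most one component has dimension $n$ or more.
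\end{cor}

\begin{oss}
Take a symplectic involution in $K3^{[n]}$ type. By \cite{kmo}, for odd $n$ it fixes eight components of dimension $n-1$. For even $n$ it fixes one component $F$ of dimension $n$ and several of dimension $n-2$. So Corollary \ref{fixed} is sharp for every $n$.

For even $n$, the component $F$ also shows that ({\it iii}) fails for $2m=n$. Add a small nonzero anti-invariant real class to an invariant \kahl class. This leaves the volume of $F$ unchanged and lowers $q$. But the volume of a trianalytic $F$ is a fixed multiple of $q^{m}$, by \eqref{wirt}. So $F$ is not trianalytic for the new class.
\end{oss}

\appendix
\section{Lattice computations}

Here we collect the two lattice facts used in Section 3.

\begin{lem}\label{rank6}
Let $F$ be projective of $K3^{[m]}$ type, with transcendental lattice of rank at most $6$. Then its symplectic form comes from a $K3$ surface.
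\end{lem}

\begin{proof}
For $m=1$ there is nothing to prove. For $m\geq2$, consider Markman's extension of $H^2(F,\mathbb Z)$ to the Mukai lattice $U^4\oplus E_8(-1)^2$. Its algebraic part is the orthogonal complement of $T(F)$. This is an even indefinite lattice of rank at least $18$, and its discriminant group has length at most $6$. By \cite[Corollary 1.13.5]{nik2} it contains a copy of $U$. By \cite[Proposition 4]{ad}, the manifold $F$ is then birational to a moduli space of stable sheaves on a $K3$ surface. Lemma \ref{mukai} concludes the proof.
\end{proof}

\begin{lem}\label{two}
For every projective $K3$ surface $S'$ there is a $K3$ surface $S$ with a line bundle of square two such that $T(S)_\QQ\cong T(S')_\QQ$ as Hodge structures.
\end{lem}

\begin{proof}
If $S'$ has a primitive polarization of degree $2d$, then $T(S')$ lies in
$$\Lambda_d=\langle-2d\rangle\oplus U^2\oplus E_8(-1)^2.$$
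Multiply the form by $d$ and work over $\QQ$. We have $\langle-2d^2\rangle\cong\langle-2\rangle$ and $U(d)\cong U$. We also have $E_8(d)\cong E_8$, because $E_8$ is rationally a sum of eight squares and $d$ is the norm of a rational quaternion. Hence $\Lambda_d(d)_\QQ\cong(\Lambda_1)_\QQ$. The image of $\sigma_{S'}$ is thus a period of the $K3$ lattice which is orthogonal to a vector of square two. Surjectivity of the period map gives $S$.
\end{proof}

\end{document}
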